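\documentclass{article}
\usepackage{amsmath}
\newcommand{\Sm}{{\cal S}}
\newcommand{\G}{{\cal G}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Exact self force on slowly moving charges near a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find in closed form the self force on a point charge in arbitrary slow
motion outside a black hole, through second order in the velocity and to all
orders in $M/r$. We treat a scalar charge in Schwarzschild and
Reissner-Nordstr\"om, and an electric charge in Schwarzschild. We then show
that for slow circular orbits the scalar force is repulsive at every radius,
and always exceeds its far-field form.
\end{abstract}

The self force on a particle orbiting a black hole can now be computed
numerically for generic orbits \cite{review}, but exact strong-field results
are scarce, and mostly concern particles at rest. In Schwarzschild the force
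vanishes for a static scalar charge \cite{static}, and equals $q^2M/r^3$ for a
static electric charge \cite{smith-will}. The static scalar problem has been
solved in Kerr \cite{ot}, and the static two-body potential was recently
summed to all orders at first self-force order \cite{monteiro}. Much less is
known once the charge moves. For a scalar charge in a circular orbit of angular
velocity $\Omega$, Burko \cite{burko} found numerically a repulsive force
$F_r\approx q^2M^2\Omega^2/r^2$ in the far-field and slow-motion limits, and a
faster growth in the strong field. Later work fixed the coefficient to be
$7\pi^2/64$, and extended the weak-field series to high order
\cite{nms,hikida,bcg} and to scattering orbits \cite{scatter}. In the strong
field one still relies on truncated series or on numerical data
\cite{heffernan,torres}. As far as we know, the part of the force which is
quadratic in the velocity has not been found in closed form, for either type of
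charge. In what follows we obtain it for every slow trajectory.

We use units in which $M^2-{\cal Q}^2=1$, where ${\cal Q}$ is the charge of the
hole. Thus $M\ge1$, and $M=1$ in Schwarzschild. Let $x=r-M$,
$\Delta=s^2=x^2-1$, $r_+=M+1$, and $-g_{tt}=f=N^2=\Delta/r^2$. A prime denotes
$d/dx$, a dot denotes $d/dt$, and
$\Omega^2=\dot\theta^2+\sin^2\theta\,\dot\varphi^2$. Besides the Legendre
functions $P_\ell(x)$ and $Q_\ell(x)$, with
$Q_0=\frac12\ln\frac{x+1}{x-1}$, we need only
\begin{equation}
p=\int_1^xQ_0\,dx=xQ_0+\ln\frac s2,\qquad
J=\int_1^x\frac{Q_0}{s}\,dx=\frac{\pi^2}{4}-{\rm Li}_2(x-s)+{\rm Li}_2(s-x).
\end{equation}
For example, we shall find that in Schwarzschild Burko's law is replaced, at
order $\Omega^2$ and for all $r>2M$, by
\begin{align}
F_r&=\frac{q^2M^2\Omega^2}{r^2\sqrt{1-2M/r}}\,{\cal F}(r/M-1),\nonumber\\
{\cal F}(x)&=\frac{xJ}{64s}\left(28-\frac{45}{\Delta}\right)+\frac{Q_2}{16}
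+\frac{(77\Delta+647)Q_0+391x}{192\Delta}-\frac{16xp}{3\Delta^2}.
\label{circ}
\end{align}
The general results are Eq.~(\ref{scalar}) with Table~\ref{table1} for a scalar
charge, and Eqs.~(\ref{em}), (\ref{Z}) and (\ref{calB}) for an electric charge.
By slow motion we mean that the trajectory $z^i$, which need not be geodesic,
depends on time only through $\epsilon t$ and stays within a fixed range of
radii outside the horizon. We expand the retarded modes through order
$\epsilon^2$. As in post-Newtonian work the expansion is formal: we compute its
coefficients exactly, and do not bound the remainder.

We first describe the regularization. The full self force, local terms
included, is the force of the retarded field minus that of the
Detweiler-Whiting singular field \cite{dw}. For arbitrarily accelerated scalar
and electric charges the singular force is, up to terms which vanish at the
charge, a sum of polynomials in the displacement divided by odd powers of the
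distance \cite{lfw}. This parity underlies the mode-sum prescription
\cite{bo,lfw}. We recall the argument in a form which also covers vector
harmonics. Displace the field point radially by $\delta$ at fixed $t$. The
singular force is then $\sgn\delta$ times a Laurent series in $\delta$. The
self force is therefore the mean of the two finite parts of the retarded force
as $\delta\to0^\pm$.

Now put $\lambda=\ell(\ell+1)$ and $L=\ell+\frac12$, and let $\xi$ be the
displacement in ${\rm arccosh}\,x$. The radial equations contain $L$ only
through $L^2$, so their two Liouville-Green solutions are exchanged by
$L\to-L$. At each order in $\epsilon$ the modes of the force thus have the
large-$\ell$ form $e^{-L|\xi|}\sum_nc_n(\xi)(L\sgn\xi)^n$, with smooth $c_n$.
The terms with $n\le-2$ are summable uniformly in $\xi$. The term with $n=-1$
cancels in the mean. The terms with $n\ge0$ sum to smooth multiples of
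derivatives of $\sgn\xi/\sinh(\xi/2)$, and have no mean finite part. We
should therefore average each mode over the two sides, subtract its polynomial
part in $L$, and sum. For all the sums below the polynomial part is a constant,
and we write
\begin{equation}
\Sm u=\sum_{\ell\ge0}\left[(2\ell+1)u_\ell-b\right],\qquad
b=\lim_{\ell\to\infty}(2\ell+1)u_\ell .
\end{equation}
We write $\Sm_1u$ for the same sum with its $\ell=0$ entry $u_0$ replaced by
zero. The Liouville-Green estimates are uniform for $x\ge x_0>1$, so these sums
may be differentiated, and expanded in $1/x$, term by term. Averaging over the
two sides replaces each radial Green's function by the mean of its two smooth
branches, which is symmetric in its arguments. This mean is understood from now
on.

Consider a minimally coupled massless scalar charge, with
$F_\mu=q\nabla_\mu\Phi^{\rm reg}$. Its field is $q\,G$ applied to the source
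$d\tau/dt$, where $\omega\to i\,d/dt$, a bar marks the source point, $\gamma$
is the angle between the two points, and
\begin{equation}
G=\sum_\ell(2\ell+1)g_\ell P_\ell(\cos\gamma),\qquad
\left(-\partial_x\Delta\partial_x+\lambda-\frac{\omega^2r^4}{\Delta}\right)g_\ell
=\delta(x-\bar x).
\label{radial}
\end{equation}
The static solution is $g^0_\ell=P_\ell(x_<)Q_\ell(x_>)$. We split
$r^4/\Delta=r_+^4/\Delta+U$, where
\begin{equation}
U(x)=x^2+4Mx+6M^2+1+\frac{4M(M^2+1)}{x+1}
\end{equation}
is regular at the horizon. Dropping $U$ gives the familiar near-zone equation,
which is related to hyperbolic space \cite{near}. Indeed, with $x=\coth\chi$ and
$\Phi=\Psi\sinh\chi$ it becomes $(\nabla^2_{H^3}+1+\omega^2r_+^4)\Psi=0$. The
Green's function which is ingoing at the horizon is then
\begin{equation}
G_H=\frac{e^{i\omega r_+^2\zeta}}{R},\qquad
\cosh\zeta=\frac{x\bar x-\cos\gamma}{s\bar s},\qquad R=s\bar s\sinh\zeta .
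\label{GH}
\end{equation}
The terms of $G_H$ which are even in $\omega$ have the parity of the singular
field, and exert no force. At $\omega=0$ this is the known static result.

We include $U$ by perturbation theory. The outgoing condition at infinity
matters through order $\omega^2$ only for $\ell=0$. There, matching to
$e^{i\omega r}/r$ replaces the outer solution $Q_0$ by $Q_0+i\omega$. This adds
$i\omega\phi_{\rm in}(x)\phi_{\rm in}(\bar x)$ to $G$, where
$\phi_{\rm in}=1+i\omega r_+^2Q_0+O(\omega^2)$. Hence
$G=G_H+i\omega+\omega^2K+\cdots$, with
\begin{equation}
K=\sum_\ell(2\ell+1)P_\ell(\cos\gamma)\int_1^{y_\infty}\!
U(y)\,g^0_\ell(x,y)\,g^0_\ell(y,\bar x)\,dy
-r_+^2\left[Q_0(x)+Q_0(\bar x)\right]+{\rm const}.
\end{equation}
The large cutoff $y_\infty$ is needed only for $\ell=0$, and affects only the
constant. That constant also contains a tail term in $\ln\omega$, but it is
uniform in space and does not enter $F_\mu$ at this order.

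Let brackets denote regularized coincidence limits, and define
\[
[K]=A-2r_+^2Q_0+{\rm const},\qquad
k_{ij}dz^idz^j\equiv[\partial_i\bar\partial_jK]\,dz^idz^j
=B\,dr^2+C\,(d\theta^2+\sin^2\theta\,d\varphi^2).
\]
The symmetry of $K$ gives $[\partial_iK]=\frac12\partial_i[K]$ and
$[\partial_i\bar\partial_j\bar\partial_lK]
=\frac12(\partial_jk_{il}+\partial_lk_{ij}-\partial_ik_{jl})$. The regular
field at first order is the smooth function
$\Phi_1=-q\,\frac{d}{dt}\{N(z)(1+r_+^2\zeta/R)\}$, and at second order it is
$-q\,\frac{d^2}{dt^2}\{N(z)K\}$. Through order $\epsilon^2$ we thus have
$F_t=q\,\partial_t\Phi_1$ and
\begin{equation}
F_i=q\,\partial_i\Phi_1-q^2\left\{\frac{\ddot N}{2}\,\partial_i(A-2r_+^2Q_0)
+\frac1N\frac{d}{dt}\left(N^2k_{ij}\dot z^j\right)
-\frac N2\,\partial_ik_{jl}\,\dot z^j\dot z^l\right\}.
\label{scalar}
\end{equation}
The first term is the friction due to the horizon, which is familiar from
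\cite{friction}. For an equatorial orbit it gives
$F_\varphi=-q^2r_+^2\dot\varphi/(3rs^3)$.

It remains to find $A$, $B$ and $C$. For a solution of
$(\Delta\phi')'=\lambda\phi$, let $X_1=\phi^2$, $X_2=\phi\Delta\phi'$ and
$X_3=(\Delta\phi')^2$. Then
\begin{equation}
X_1'=2X_2/\Delta,\qquad X_2'=X_3/\Delta+\lambda X_1,\qquad X_3'=2\lambda X_2 .
\label{system}
\end{equation}
The mixed products $\hat X_1=P_\ell Q_\ell$,
$\hat X_2=\frac12\Delta(P_\ell Q_\ell)'$ and $\hat X_3=\Delta^2P_\ell'Q_\ell'$
obey the same system. Also $\Sm\hat X_1=\Sm\hat X_2=0$, because these are
coincidence limits of $1/R$. Define
\begin{equation}
I_j[U]=X_j[Q_\ell](x)\int_1^xUP_\ell^2\,dy
+X_j[P_\ell](x)\int_x^{y_\infty}UQ_\ell^2\,dy ,
\end{equation}
so that $A=\Sm I_1$, $2C=\Sm\lambda I_1$ and $\Delta^2B=\Sm I_3$. Since
$\Delta(P_\ell'Q_\ell-P_\ell Q_\ell')=1$, the $I_j$ obey Eqs.~(\ref{system})
with the terms $0$, $-U\hat X_1$ and $-2U\hat X_2$ added to the right-hand
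sides. These terms vanish under $\Sm$. We obtain
$\Delta^2B=\frac12\Delta(\Delta A')'-2\Delta C$ and
$(\Delta^2B)'=2\Delta C'$, and therefore
\begin{equation}
8s\,(sC)'=\left[\Delta(\Delta A')'\right]' .
\label{Ceq}
\end{equation}
Everything is thus determined by $A$ and one constant.

The sum for $A$ has positive terms, and can be done by Parseval's identity.
With $s_y=\sqrt{y^2-1}$ and $R^2=(xy-\cos\gamma)^2-s^2s_y^2$,
\begin{equation}
\sum_\ell(2\ell+1)\,g^0_\ell(x,y)^2=\frac12\int_{-1}^1\frac{d\cos\gamma}{R^2}
=\frac{1}{2ss_y}\ln\left|\frac{s+s_y}{s-s_y}\right| .
\end{equation}
It follows that $sA$ vanishes at the horizon, and that
\begin{equation}
\frac{d(sA)}{ds}={\rm p.v.}\int_1^{y_\infty}\frac{U(y)\,dy}{y^2-x^2}.
\end{equation}
Now $U$ is a combination of the four weights $1$, $y$, $2y^2-1$ and $1/(y+1)$.
For these the right-hand side equals, respectively, $Q_0/x$,
$\ln(y_\infty/s)$, $2y_\infty-2+(2x^2-1)Q_0/x$ and
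$[\ln(2/s)-Q_0/x]/\Delta$. One integration gives $A$.

Equation~(\ref{Ceq}) then gives $C$ up to a multiple of $1/s$, which we fix from
the $1/x$ term at infinity. For the weight $y$ the modes contain only even
powers of $1/x$, and for $1/(y+1)$ those with $\ell\ge1$ are $o(1/x)$. For the
other two, with $\Theta=4\lambda-3$, the series of $P_\ell$ and $Q_\ell$ give
\[
(2\ell+1)I_1[1]=\frac{1}{2L^2x}+\cdots,\qquad
(2\ell+1)I_1[2y^2-1]=\frac{4x}{\Theta}
+\left(\frac{1}{2L^2\Theta}+\frac{4}{\Theta^2}\right)\frac1x+\cdots
\]
for $\ell\ge1$. The elementary sums
\begin{equation}
\sum_{\ell\ge0}\frac1{4L^2}=\frac{\pi^2}{8},\quad
\sum_{\ell\ge0}\frac1\Theta=0,\quad
\sum_{\ell\ge0}\frac1{\Theta^2}=\frac{\pi^2}{64},\quad
\sum_{\ell\ge1}\frac1\lambda=1,\quad
\sum_{\ell\ge1}\frac1{\lambda^2}=\frac{\pi^2}{3}-3
\label{sums}
\end{equation}
show that $8C$ behaves like $-\pi^2/(4x)$ and $+\pi^2/(4x)$, respectively.
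Table~\ref{table1} lists the results. Each entry can be checked by
differentiation, using $Q_0'=-1/\Delta$, $p'=Q_0$ and $J'=Q_0/s$.

\begin{table}
\caption{The sums generated by each weight, with additive constants in $A$
omitted. The functions in Eq.~(\ref{scalar}) are the sums of the rows with the
coefficients $\alpha$. The coefficients $\alpha_*$ are used for the electric
charge. Here $E=J/s-xQ_0-1$.}
\label{table1}
\centering
\renewcommand{\arraystretch}{2}
\small
\begin{tabular}{cccccc}
\hline
Weight & $\alpha$ & $\alpha_*$ & $A$ & $8C$ & $\Delta^2B$\\
\hline
$1$ & $6M^2+\frac32$ & $\frac{15}{2}$ & $J/s$
& $\dfrac{E}{2\Delta}-\dfrac Js$ & $\frac38E+\frac14sJ$\\
$y$ & $4M$ & $4$ & $-\ln s$ & $-2$ & $0$\\
$2y^2-1$ & $\frac12$ & $\frac92$ & $xQ_0$ & $3Q_1+J/s$
& $\frac14(\Delta Q_1-sJ)$\\
$\dfrac1{y+1}$ & $4M(M^2+1)$ & $8$ & $p/\Delta$
& $\dfrac{8p}{3\Delta^2}-\dfrac{2+4xQ_0}{3\Delta}$
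& $\ln\dfrac s2+\dfrac{4p}{3\Delta}+\dfrac{Q_1}{3}$\\[4pt]
\hline
\end{tabular}
\end{table}

Next, we apply these results to uniform circular motion.
Equation~(\ref{scalar}) reduces to $F_r=\frac12q^2N\Omega^2C'$. For $M=1$ this
is Eq.~(\ref{circ}), with ${\cal F}=\frac12\Delta C'=\frac14(\Delta^2B)'$. Far
from the hole,
\begin{equation}
{\cal F}=\frac{7\pi^2}{64}+\frac2x-\frac{31\pi^2}{256x^2}
+\frac1{x^3}\left(\frac{26}{45}-\frac{16}{3}\ln\frac x2\right)+\cdots .
\end{equation}
The first term agrees with \cite{nms,hikida}. The regular field at the charge is
$qN\Omega^2C$, with $C=-1-7\pi^2/(32x)+\cdots$, and both of these coefficients
agree with the series of \cite{bcg}. At the horizon the poles and logarithms in
Eq.~(\ref{circ}) cancel, and ${\cal F}\to1$. The coefficient of $\Omega^2$ in
the orthonormal component $NF_r$ therefore tends to the finite value $q^2/4$.

We now prove that at every radius, and for every $|{\cal Q}|<M$, the force at
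order $\Omega^2$ satisfies
\begin{equation}
F_r>\frac{\pi^2}{64}\,(7M^2-{\cal Q}^2)\,\frac{q^2\Omega^2}{r^2},
\label{bound}
\end{equation}
where the right-hand side is its far-field limit. Let
$\langle w\rangle=\int_0^\infty w(\sigma)\,\sigma\,d\sigma/(\Delta+\sigma^2)$.
Put $\beta=\arcsin\min(\sigma,1)$ and $c=\cos\beta$. Direct integration, by
parts in the last two cases, gives
\[
Q_1=\langle c\rangle,\qquad J/s=\langle\beta/\sigma\rangle,\qquad
p/\Delta=\langle(1-c)/\sigma^2\rangle .
\]
We use the identity
$\langle w\rangle-\langle w\rangle_{\Delta=0}=-\Delta\langle w/\sigma^2\rangle$
for $J/s-Q_1$ and for $4p/\Delta-2Q_1$, whose horizon values are $2$ and $3$.
Table~\ref{table1} then becomes $-8C=8M+\langle w\rangle$, with
\[
w=(6M^2+1)\frac\beta\sigma
+\left\{\left(6M^2+\tfrac32\right)\frac{\beta/\sigma-c}{2\sigma^2}
-\frac{3c}{2}\right\}
+\frac{16M(M^2+1)}{3\sigma^2}\left\{\frac{2(1-c)}{\sigma^2}-c\right\}.
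\]
Both braces are positive. For $\sigma\ge1$ this holds because $c=0$. For
$\sigma<1$ it follows from $\beta>\sigma$, $(1-c)/\sigma^2>\frac12$ and
$M\ge1$. Hence
\[
8C'>-(6M^2+1)(J/s)'=(6M^2+1)(xJ-sQ_0)/s^3 .
\]
The function $xJ-sQ_0-\frac{\pi^2}{4}(x-1)$ vanishes at $x=1$. Its derivative
$J+1/s-\pi^2/4$ tends to zero at infinity, and its second derivative is
$Q_1'/s<0$. It is therefore positive for $x>1$. Since $x+1\le r$ and
$6M^2+1=7M^2-{\cal Q}^2$, Eq.~(\ref{bound}) follows.

A slow rotation of the hole is easily included. Take $M=1$, count the Kerr
parameter $a$ as of order $\epsilon$, and consider an equatorial circular orbit,
for which $\omega=m\Omega$. Through second order, the term $\omega^2r^4/\Delta$
of Eq.~(\ref{radial}) becomes
\[
m^2\left[\frac{(4\Omega-a)^2}{\Delta}+\Omega^2U-\frac{4a\Omega}{x+1}\right].
\]
The $O(a^2)$ change of $\Delta$ leaves the static kernel of the form $1/R$. The
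first term in the brackets is covered by Eq.~(\ref{GH}), and exerts no radial
force. The only addition to Eq.~(\ref{circ}) is thus the spin-orbit force
$-2q^2Na\Omega\,C_4'$, where $C_4$ is the function $C$ of the last row of
Table~\ref{table1}. At large $r$ it equals $-q^2Ma\Omega/r^3$. This agrees with
the coefficient $-1$ which was found by a numerical fit in \cite{wb}.

We turn to an electric charge $q$ in Schwarzschild, so that $M=1$ and $r=x+1$.
Let $D=f\partial_r$ and $V=\lambda f/r^2$. For $\ell\ge1$ both parities of the
Maxwell field are governed by one radial equation \cite{maxwell}, whose Green's
function obeys
\[
(V-\omega^2-D^2)\,\G=f\,\delta(r-\bar r),\qquad
\G=\G_0+i\omega\G_1+\omega^2\G_2+\cdots .
\]
Let $Y$ be a real spherical harmonic, and $*dY$ the dual of its differential on
the unit sphere. Away from the sphere which contains the charge, the potential
of this harmonic is
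\[
\lambda^{-1}Y\left(D\psi\,dt+f^{-1}\partial_t\psi\,dr\right)+\tilde\psi\,{*dY},
\qquad \psi=4\pi q\,\G\,(T-\dot S),\qquad
\tilde\psi=4\pi q\lambda^{-1}\G\,\tilde T .
\]
Here $T=YD$, $S=Y\dot r/f$ and $\tilde T={*dY}(\dot z)$ act on a radial
function at the position of the charge. The coupling of the charge to this
potential is $q\int[\lambda^{-1}(T-\dot S)\psi+\tilde T\tilde\psi]\,dt$, and its
variation at fixed field gives the force per unit time, $F_i\,d\tau/dt$. The
part of $\G$ which is even in $\omega$ is symmetric. Its force therefore derives
from half of this integral, that is, from the Lagrangian
\[
\frac{2\pi q^2}{\lambda}\left(T\G_0T+2\dot T\G_0S+\dot T\G_2\dot T
+\tilde T\G_0\tilde T\right).
\]
We insert $\dot T=\dot YD+Y(\dot r/f)D^2$, and use $D^2\G_0=V\G_0$ and
$D^2\G_2=V\G_2-\G_0$. The sums over $m$ are $4\pi\sum Y^2=2\ell+1$,
$\sum Y\dot Y=0$, and
$4\pi\sum\dot Y^2=4\pi\sum\tilde T^2=\frac12(2\ell+1)\lambda\Omega^2$. The
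monopole has the mean field $q/(2r^2)$, and adds $-q^2/(2r)$. Altogether,
\begin{equation}
{\cal L}=-\frac{q^2}{2r}+\frac{q^2}{2}\,\Sm_1\!\left[\frac{D\bar D\G_0}{\lambda}
+\frac{\lambda\G_2}{r^4}\,\dot r^2
+\frac12\left(\G_0+D\bar D\G_2\right)\Omega^2\right]_{\bar r=r}.
\label{lagr}
\end{equation}

The static solutions are $\psi=r\phi-\Delta\phi'/\lambda$, with
$D\psi=\Delta\phi'/r$. Writing $\psi_P$ and $\psi_Q$ for $\phi=P_\ell$ and
$Q_\ell$, we have $\G_0=\psi_P(x_<)\psi_Q(x_>)$. We impose the ingoing condition
$D\psi=-i\omega\psi$ at a point $y_0$ which tends to $1$. It acts as the
perturbation $-i\omega\delta(y-y_0)$. Since $\psi_P(1)=2$, the Born series gives
$\G_1=4\psi_Q(x)\psi_Q(\bar x)$ and
\begin{equation}
\G_2=\lim_{y_0\to1}\left\{\int_{y_0}^\infty\G_0(x,y)\G_0(y,\bar x)\,\frac{dy}{f}
-\G_0(x,y_0)\G_0(y_0,y_0)\G_0(y_0,\bar x)\right\}.
\label{G2}
\end{equation}
Radiation to infinity first enters at order $\omega^3$.

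The term $\G_1$ exerts a friction with the Rayleigh function
${\cal R}=2q^2\,\Sm_1(\lambda\psi_Q^2\dot r^2/r^4+X_3[Q_\ell]\,\Omega^2/2r^2)$.
Parseval's identity for $1/(x-\cos\gamma)$ gives $\Sm Q_\ell^2=1/\Delta$ and
$\Sm\lambda Q_\ell^2=2/(3\Delta^2)$. For $\phi=Q_\ell$,
Eqs.~(\ref{system}) then give $\Sm_1X_2=Q_0-x/\Delta$, $\Sm_1X_3=4/(3\Delta)$
and $\Sm_1(X_3/\lambda)=2Q_1$. These determine ${\cal R}$.

For the conservative part we need the sums
\begin{gather}
\Sm_1\hat X_1=-Q_0,\qquad \Sm_1\hat X_2=\tfrac12,\qquad
\Sm_1\frac{\hat X_3}{\lambda}=x,\qquad
\Sm_1\frac{\hat X_2}{\lambda}=\tfrac12-xQ_0,\nonumber\\
\Sm_1\frac{\hat X_3}{\lambda^2}=-\Delta Q_0,\qquad
\Sm_1\frac{I_3[1]}{\lambda}=2\Delta Q_0-sJ+x-1 .
\label{aux}
\end{gather}
The first two follow by removing the monopole from $\Sm$. The next three follow
by integrating Eqs.~(\ref{system}) in turn. The derivative of the last one is
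$2\Sm_1I_2[1]-2\Sm_1(\hat X_2/\lambda)$, where
$2\Sm_1I_2[1]=\Delta(J/s)'+2(x-1)Q_0$. The constants are fixed at infinity,
where $(2\ell+1)\hat X_2\to-\frac12$, while $\hat X_3$ and $I_3[1]$ have no
constant term for $\ell\ge1$. In particular, $\Sm_1\G_0=-r$ and
$\Sm_1(D\bar D\G_0/\lambda)=x/r^2$. With $\rho=r-2$, the force through order
$\epsilon^2$ is therefore
\begin{gather}
F_i\,\frac{d\tau}{dt}=\frac{\partial{\cal L}}{\partial z^i}
-\frac{d}{dt}\frac{\partial{\cal L}}{\partial\dot z^i}
-\frac{\partial{\cal R}}{\partial\dot z^i},\qquad
{\cal L}=\frac{q^2}{2r^2}\left(-1+\frac{{\cal B}\,\dot r^2}{r^2}
+\frac{Z\,\Omega^2}{2}\right),\nonumber\\
{\cal R}=\frac{4q^2}{r^4}\left(\frac1{3\rho^2}+\frac1\rho-Q_0\right)\dot r^2
+\frac{4q^2\Omega^2}{3r^2\Delta},
\label{em}
\end{gather}
where $Z=-r^3+r^2\Sm_1D\bar D\G_2$ and ${\cal B}=\Sm_1\lambda\G_2$. The static
term is that of Smith and Will \cite{smith-will}.

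To find $Z$ we reduce Eq.~(\ref{G2}) to the scalar problem. By
Eqs.~(\ref{system}), every static solution satisfies
\begin{gather}
\frac{\psi^2}{f}=\left(\frac{16}{\Delta}+U_*+\frac2\lambda\right)X_1
+(t_1X_1+t_2X_2+t_3X_3)',\qquad U_*=9x^2+4x+3+\frac{8}{x+1},\nonumber\\
t_1=-\frac{r(r+2)}{\lambda}-2x\Delta,\qquad
t_2=\frac{2r}{\lambda^2}-\frac{2\Delta}{\lambda},\qquad
t_3=\frac{(2\lambda+1)(\lambda x-1)}{\lambda^3}.
\end{gather}
The boundary term at infinity vanishes for $\ell\ge1$. At the horizon
$t_1=-8/\lambda$, and this cancels the last term of
$\psi_P^3\psi_Q(y_0)\simeq16Q_\ell(y_0)+8/\lambda$. Using the Wronskian for the
boundary terms at $y=x$, we find
\begin{equation}
r^2D\bar D\G_2=I_3[U_*]+\frac2\lambda I_3[1]+16H-2t_1\hat X_2-t_2\hat X_3 .
\label{reduced}
\end{equation}
Here $H$ is the limit of $I_3[1/\Delta]-X_3[Q_\ell]\,Q_\ell(y_0)$, with the
integral started at $y_0$. By the same Born series, $H$ is the coefficient of
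$\omega^2r_+^4$ in $\Delta^2\partial_x\partial_{\bar x}$ of the $\ell$ mode of
$G_H$. Hence $\Sm H=0$. Its monopole is $-Q_0$, so that $\Sm_1H=Q_0$.

The sum $\Sm I_3[U_*]$ is the last column of Table~\ref{table1}, combined with
the coefficients $\alpha_*$. From it we remove the monopole
$\int_1^xU_*\,dy=3x^3+2x^2+3x-8+8\ln(r/2)$. By Eqs.~(\ref{aux}), the last two
terms of Eq.~(\ref{reduced}) sum to $r(r+2)+4x\Delta-2r(3x+1)Q_0$. Collecting
terms,
\begin{equation}
Z=\left(\frac{45}{16s}-\frac{5s}{4}\right)J+\frac{32p}{3\Delta}
+\left(\frac{9x^3}{8}-2x^2-\frac{445x}{48}+2\right)Q_0
-\frac{41x^2}{8}-4x+\frac{175}{48}.
\label{Z}
\end{equation}

The radial coefficient follows from $Z$. Let $u=\G(r,r)=u_0+i\omega
u_1+\omega^2u_2+\cdots$. The radial equation implies that the derivative $D$ of
the diagonal value of $D\bar D\G$ is $(V-\omega^2)Du$. At order $\omega^2$ this
reads $D(u_0+D\bar D\G_2)=VDu_2$. Summing over $\ell$ gives
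${\cal B}'=(rZ'-2Z)/\rho$, whose solution is
\begin{align}
{\cal B}={}&\frac{5r^2(4x^2+24x-25)}{16s^3}\,J+\frac{16(3\rho+1)}{3\rho^2}\,p
-16Q_0\ln\frac\rho2\nonumber\\
&+rQ_0\left(\frac{3\rho^2}{8}+\frac{21\rho}{8}+\frac{367}{48}
-\frac{173}{48\rho}\right)
-\frac{3\rho^2}{8}-5\rho-\frac{109}{24\rho}-\frac{709}{48}-\frac{4\pi^2}{3}.
\label{calB}
\end{align}
The additive constant in Eq.~(\ref{calB}) was fixed as follows. Since $u$ is a
product of two solutions of unit Wronskian,
$2uD^2u-(Du)^2-4(V-\omega^2)u^2=-1$. Equating powers of $r$ at infinity gives
\begin{align*}
(2\ell+1)u_0&=r+1+\frac1\lambda+\frac{6\lambda}{\Theta r}
+\frac{10\lambda}{\Theta r^2}+\cdots,&
(2\ell+1)u_2&=\frac{2r^3+6r^2}{\Theta}+\kappa_1r+\kappa_0+\cdots,\\
\kappa_1&=-\frac{13}{16L^2}+\frac{18}{\Theta^2}+\frac{9}{4\Theta}
+\frac{2}{\lambda^2}+\frac4\lambda,&
\lambda\kappa_0&=(\lambda+1)\kappa_1+\frac{20\lambda}{\Theta}.
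\end{align*}
The sums (\ref{sums}) then yield
\begin{equation}
{\cal B}=\left(\frac{5\pi^2}{16}-2\right)r+\frac{41\pi^2}{48}-2+O(1/r).
\end{equation}
The second coefficient fixes the constant. The first agrees with the expansion
of Eq.~(\ref{calB}), which is an independent check on Eq.~(\ref{Z}).

Restoring $M$, the weak-field form of the Lagrangian is
\[
\frac{{\cal L}}{q^2}=-\frac{M}{2r^2}-M\Omega^2
+\left(\frac{5\pi^2}{64}-\frac12\right)\frac{M^2}{r^3}
\left(2\dot r^2-r^2\Omega^2\right)+\cdots .
\]
For a circular orbit at any radius, the $\Omega^2$ correction to the Smith-Will
force $F_r\,d\tau/dt$ is $\frac14q^2\Omega^2(Z/r^2)'$. It is repulsive far from
the hole, where it equals $(5\pi^2/64-1/2)\,q^2M^2\Omega^2/r^2$. However,
Eq.~(\ref{Z}) shows that $Z/r^2$ vanishes at the horizon and tends to $-4$ at
infinity. This correction must therefore become attractive at smaller radii, in
contrast with the scalar force.

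Our formulae give, at every order in $M/r$, all the terms of the self force with
at most two time derivatives. They include the terms in $\dot r$ and $\ddot r$,
which contribute to the periastron precession, and they provide exact
strong-field tests for numerical codes. It should be noted that for bound
geodesics the velocity is tied to $M/r$, so that higher powers of the velocity
enter at the same post-Newtonian order as the terms summed here. The change of
sign which Burko found for fast motion also lies beyond this order. Whether the
gravitational self force can be summed in the same way, extending the static
result of \cite{monteiro}, remains open.

\end{document}
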